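\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the projective modules over real holomorphy rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a formally real field, let $Z$ be a compact set of real places of $F$, and let $A$ be the intersection of their valuation rings. When $Z$ consists of all real places, $A$ is the real holomorphy ring of $F$. Real holomorphy rings gave the first examples of Pr\"ufer domains with finitely generated ideals that need more than two generators. We determine the number of generators of every finitely generated ideal of $A$, and we classify the finitely generated projective $A$-modules. An ideal is generated by $n$ elements if and only if the $n$th power of its first Stiefel--Whitney class vanishes on $Z$; a projective module has a free summand if and only if its top Stiefel--Whitney class vanishes; and rank and total Stiefel--Whitney class are complete invariants. No assumption is made on rank or dimension. The proof rests on a theorem about manifolds: a vector bundle whose top Stiefel--Whitney class is zero acquires a nowhere zero section after finitely many real blow-ups.
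\end{abstract}

\maketitle

\section{Introduction}

An integral domain is a {\it Pr\"ufer domain} if each of its nonzero finitely generated ideals is invertible. The Noetherian ones are the Dedekind domains, and two classical theorems govern their modules: every ideal is generated by two elements, and, by Steinitz, a finitely generated projective module is determined by its rank and its determinant. Over a Pr\"ufer domain a finitely generated projective module is still a direct sum of ideals, but both theorems can fail. The classical examples of this failure are intersections of valuation rings with formally real residue fields. In this article we find the theorems that take their place for these rings.

We fix a formally real field $F$. A {\it real place} of $F$ is a place $\lambda:F\to\R\cup\{\infty\}$, and we write $V_\lambda$ for its valuation ring. The real places form a compact space $M(F)$ under pointwise convergence. We fix also a nonempty closed subset $Z$ of $M(F)$, and we set
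$$A=\bigcap_{\lambda\in Z}V_\lambda .$$
For $Z=M(F)$ this is the {\it real holomorphy ring} $H(F)$; see \cite{Becker,Sch82}. The ring $A$ is a Pr\"ufer domain with quotient field $F$. Olberding \cite{Olb} has given a geometric explanation of this fact and of its relatives, and he singles out the number of generators of ideals as a distinctive feature of the real case. We are concerned with what the ideal theory of these Pr\"ufer domains actually is. The relevant earlier results are the following.

\smallskip

(1) The question of whether two elements suffice to generate each finitely generated ideal of a Pr\"ufer domain is discussed by Gilmer and Heinzer in \cite{GH}. Heitmann \cite{Heit} proves that $d+1$ elements suffice in Krull dimension $d$.

\smallskip

(2) Sch\"ulting \cite{Sch79} shows that the fractional ideal $(1,x,y)$ of $H(\R(x,y))$ needs three generators. Swan \cite{Swan} shows by a topological argument that Heitmann's bound is attained in every dimension, and Kucharz \cite{K89,K91} shows that it is attained in the real holomorphy rings of real function fields. The survey \cite{OR} describes this work. These results produce ideals for which the largest possible number of generators is needed; our aim is to compute the number for an arbitrary ideal.

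\smallskip

(3) Becker \cite{Becker} uses the units and the invertible ideals of $H(F)$ to study sums of even powers in $F$. The link is that $a_1^{2r}+\cdots+a_m^{2r}$ generates the $2r$th power of $(a_1,\ldots,a_m)$.

\smallskip

(4) Over a smooth affine algebra over an algebraically closed field, a projective module of rank equal to the dimension has a free summand exactly when its top Chern class vanishes \cite{Murthy}. In smaller rank one meets secondary and higher obstructions, as one does for bundles on manifolds; see \cite{AFL} for recent work over $\R$.

\smallskip

The elements of $A$ are continuous functions on $Z$. Thus a finitely generated projective $A$-module $P$ defines a real vector bundle on $Z$, and it has Stiefel--Whitney classes $w_i(P)\in H^i(Z;\mathbb F_2)$. We prove in Theorem~\ref{main} that there are no obstructions beyond these classes. A module of rank $n$ has a nonzero free summand if and only if $w_n(P)=0$. Two modules are isomorphic if and only if they have the same rank and the same classes. The least number $\mu(I)$ of generators of a nonzero finitely generated ideal is
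$$\mu(I)=\min\{n:w_1(I)^n=0\}.$$
In each statement the necessity of the condition is formal, and for ideals it is a version of the argument behind (2). The new part is the sufficiency. For a function field over $\R$ the formula can be evaluated on a single smooth model (Theorem~\ref{function field}), although the corresponding statement for the regular or the continuous functions on that model is false by an arbitrarily large amount (Example~\ref{lens}).

The reason for this difference is that a map from $Z$ to a manifold can be lifted to any blow-up of the manifold. Section 2 develops this property. In Section 3 we prove that blowing up removes every obstruction to a nowhere zero section except the top Stiefel--Whitney class. We use Mikhalkin's solution of the topological Nash conjecture \cite{Mik}, and our plan of passing through a bordism one handle at a time is modeled on his. We also use the method by which Akbulut and King \cite{AK} represent homology classes by submanifolds of blow-ups. Blow-ups have been applied to a different question about vector bundles by Kucharz and Kurdyka \cite{KK}.

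Compact spaces are Hausdorff, and manifolds are smooth. Homology and cohomology have coefficients in $\mathbb F_2$, and the cohomology of a compact pair is \v Cech cohomology. Vector bundles are real, have constant finite rank and carry a metric. Let $E$ be a bundle of rank $n\geq1$ on a compact space $T$, and let $s$ be a nowhere zero section over a closed subset $S$. Pulling back the Thom class along any extension of $s$ gives a class
$$e(E,s)\in H^n(T,S),$$
which is $w_n(E)$ when $S$ is empty. We use without comment Borsuk's homotopy extension theorem, by which the possibility of extending $s$ without zeros, or of extending a map from $S$ to a sphere, depends only on homotopy classes.

\section{Maps into manifolds}

This section turns the Pr\"ufer property into statements about continuous maps. The proofs require a class of spaces that is somewhat more flexible than the closed sets of real places. For a ring $R$, we give the set $\Hom(R,\R)$ of ring homomorphisms the topology of pointwise convergence.

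\begin{definition}
A {\it Pr\"ufer compactum} is a compact space $T$ that embeds in $\Hom(R,\R)$ for some finite product $R$ of Pr\"ufer domains containing $\Q$.
\end{definition}

Closed subspaces of Pr\"ufer compacta are Pr\"ufer compacta, and $R$ has dense image in $C(T)$ by the Stone--Weierstrass theorem. The space $Z$ is a Pr\"ufer compactum with $R=A$, since $\lambda(x)$ is determined by the values of $\lambda$ at the elements $x/(1+x^2)$ and $1/(1+x^2)$ of $A$.

An \'etale algebra over a Pr\"ufer domain $R$ is a finite product of Pr\"ufer domains. Indeed, it is a finite product of integrally closed domains, and each factor is an overring of the integral closure of $R$ in a finite extension of its quotient field.

\begin{lemma}\label{sheets}
Let $T$ be a Pr\"ufer compactum, and let $Y$ be a compact subset of $T\times\R$ on which the projection to $T$ is locally injective. Then $Y$ is a Pr\"ufer compactum.
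\end{lemma}

\begin{proof}
Let $T\subseteq\Hom(R,\R)$. By Tietze's theorem, $Y$ is covered by finitely many open boxes, in the $i$th of which it lies on the graph of a continuous function $g_i:T\to\R$. Choose nonnegative functions $\chi_i(x,y)=\alpha_i(x)\beta_i(y)$ supported in these boxes, with $\beta_i$ smooth and $\sum\chi_i>0$ on $Y$. Put
$$\Phi(x,y)=\sum_i\chi_i(x,y)\,(y-g_i(x)).$$
On $Y$ we have $\Phi=0$ and $\Phi_y=\sum\chi_i>0$. Choose $\delta>0$ such that $\Phi_y(x,y')>0$ whenever $(x,y)\in Y$ and $|y'-y|\leq2\delta$. Then distinct points of $Y$ over the same $x$ are more than $2\delta$ apart.

There is a polynomial $P\in R[y]$ such that $P$ and $P_y$ are as close as we like to $\Phi$ and $\Phi_y$ on a given compact set. If they are close enough, then for each $(x,y)\in Y$ the polynomial $P(x,\cdot)$ has exactly one zero $y'$ in $(y-\delta,y+\delta)$, and this zero is simple. The map $(x,y)\mapsto(x,y')$ is a continuous injection of $Y$ into $\Hom(R',\R)$, where $R'$ is the \'etale $R$-algebra $R[y,1/P_y]/(P)$.
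\end{proof}

The next lemma is the point at which the ideal theory enters.

\begin{lemma}\label{lines}
Let $E$ be a bundle of positive rank on a Pr\"ufer compactum $T$.
\begin{itemize}
\item[(1)] If $\beta:E\to E'$ is a homomorphism to a bundle of smaller rank and $\epsilon>0$, then $E$ has a line subbundle on which $\beta$ has norm less than $\epsilon$.
\item[(2)] Let $S\subseteq T$ be closed, and let $\ell_S$ be a line subbundle of $E|_S$. If $\ell_S$ is isomorphic to the restriction of a line bundle on $T$, then it is the restriction of a line subbundle of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $T\subseteq\Hom(R,\R)$. We first enlarge $R$ so that $E$ comes from a projective module. Write $E$ as the image of a continuous idempotent $N\times N$ matrix $p$ of rank $r$, and choose a matrix $a$ over $R$ close to $p$. Let $R'$ be the universal $R$-algebra over which the characteristic polynomial of $a$ is a product $gh$ of monic polynomials of degrees $N-r$ and $r$ with invertible resultant. This algebra is \'etale. At each point of $T$ there is a unique such factorization over $\R$ in which the roots of $g$ are near $0$ and those of $h$ are near $1$, and so $T$ embeds in $\Hom(R',\R)$. If $g_1g+h_1h=1$, then $g_1(a)g(a)$ is an idempotent matrix over $R'$. On $T$ it is the spectral projection of $a$ near $1$, so it is close to $p$ and its image is isomorphic to $E$.

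We may therefore assume that $E$ and $E'$ come from projective $R$-modules $P$ and $P'$, and we discard the factors of $R$ that carry no point of $T$. Approximate $\beta$ within $\epsilon$ by a homomorphism $b:P\to P'$. Over a Pr\"ufer domain the image of $b$ is projective. Hence its kernel is a direct summand of $P$, of positive rank on each factor of $R$. The kernel is a direct sum of rank one modules, and a rank one summand gives the required line subbundle.

(2) After tensoring $E$ with a line bundle, we may assume that $\ell_S$ is spanned by a unit section $v$. Extend $v$ to a section over $T$. If $\rank E\geq2$, then (1), applied to $\langle v,\cdot\rangle:E\to\R$, gives a line subbundle on which the projection of $v$ is arbitrarily small. Replace $E$ by the orthogonal complement of this line and $v$ by its projection, and repeat. We arrive at a line subbundle $\ell$ of $E$ that is nowhere orthogonal to $\ell_S$ over $S$. Thus $\ell_S$ is the graph of a homomorphism $\ell\to\ell^\perp$ over $S$. Extend this homomorphism to $T$ and take its graph.
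\end{proof}

Let $X$ be a compact manifold, possibly with boundary. Let $C$ be a compact submanifold of positive codimension that is {\it neat}, meaning that it is transverse to $\partial X$ and $\partial C=C\cap\partial X$. Identify a tubular neighborhood of $C$ with the disc bundle $D(\nu)$ of its normal bundle. The {\it blow-up} of $X$ with center $C$ is obtained by replacing $D(\nu)$ with the space of triples $(c,\ell,v)$, where $c\in C$, $\ell$ is a line in $\nu_c$, and $v\in\ell$ has length at most $1$. A {\it tower} $\pi:\wt X\to X$ is a finite composition of blow-ups. A sequence of algebraic blow-ups of a smooth projective real variety along smooth centers induces a tower on real points.

A smooth map $\psi:Y\to X$ is {\it transverse to the tower} if it is transverse to the map from each center to $X$. In the presence of boundaries we require also that $\psi$ be transverse to $\partial X$, that $\psi^{-1}(\partial X)=\partial Y$, and that the condition hold for $\partial Y\to\partial X$. Any map of pairs can be made transverse by a small homotopy, and then $Y\times_X\wt X\to Y$ is a tower.

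\begin{proposition}\label{lift}
Let $\pi:\wt X\to X$ be a tower, let $O$ be a compact subset of $X$ that misses the images of the centers, and let $h:T\to X$ be a map from a Pr\"ufer compactum. Then there are a map $\tilde h:T\to\wt X$ and an arbitrarily small homotopy $h_\tau$ from $h$ to $\pi\tilde h$ such that $h_\tau^{-1}(\partial X)$ and $h_\tau^{-1}(O)$ do not depend on $\tau$, and $h_\tau=h$ on $h^{-1}(O)$.
\end{proposition}

\begin{proof}
It suffices to treat one blow-up. Choose $D(\nu)$ thin, disjoint from $O$ and compatible with $\partial X$. On $T'=h^{-1}(D(\nu))$ write $h=(c,v)$, where $v$ is a section of $c^*\nu$. By Lemma~\ref{lines}(2), there is a line subbundle $\ell$ of $c^*\nu$ that is spanned by $v$ wherever $|v|=1$. Let $v_\ell$ be the projection of $v$ to $\ell$. Set $\tilde h=(c,\ell,v_\ell)$ on $T'$ and $\tilde h=h$ elsewhere, and use the linear homotopy from $v$ to $v_\ell$.
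\end{proof}

Mikhalkin's theorem \cite{Mik} states that any two closed connected manifolds of the same dimension are joined by a finite sequence of blow-ups, inverses of blow-ups and diffeomorphisms. We use it only through the following consequence.

\begin{corollary}\label{disc}
Let $W$ be a compact connected manifold with boundary $S^k$, where $k\geq1$, and let $h:T\to D^{k+1}$ be a map from a Pr\"ufer compactum. Then there is a map $T\to W$ that agrees with $h$ on $h^{-1}(S^k)$.
\end{corollary}

\begin{proof}
Attach a disc $O$ to each of $D^{k+1}$ and $W$, and join the resulting closed manifolds by a sequence as in Mikhalkin's theorem. The centers and their images and preimages are nowhere dense, so some small disc is left untouched by the whole sequence. Two embeddings of a disc in a closed connected manifold differ by a diffeomorphism of the manifold, up to a reflection of the disc, and for the sphere no reflection is needed. We may thus assume that the untouched disc is $O$ at both ends. Now carry $h$ along the sequence, composing with the projection at each blow-down and applying Proposition~\ref{lift} at each blow-up. The preimage of $O$, and the map on this preimage, never change.
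\end{proof}

Our last tool says that, for maps from Pr\"ufer compacta, a sphere that does not bound behaves like a retract.

\begin{proposition}\label{sphere}
Let $\Sigma$ be an embedded $k$-sphere in the interior of a compact connected $d$-manifold $X$, where $1\leq k<d$, and suppose that $[\Sigma]\neq0$ in $H_k(X,\partial X)$. If $h:T\to X$ is a map from a Pr\"ufer compactum, then there is a map $\phi:T\to\Sigma$ that is constant on $h^{-1}(\partial X)$ and whose restriction to $h^{-1}(\Sigma)$ is homotopic to that of $h$.
\end{proposition}

\begin{proof}
We first find a submanifold of a tower that meets $\Sigma$ exactly once. By duality and Thom's theorem \cite{Thom}, there is a smooth map $f$ from a closed $(d-k)$-manifold $B$ to the interior of $X$ that is transverse to $\Sigma$ and for which $f^{-1}(\Sigma)$ has an odd number of points. Two of these points can be removed by cutting discs out of $B$ and inserting a tube that runs along a path in $\Sigma$. So we may assume that $f^{-1}(\Sigma)$ is a single point and that $B$ is connected.

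By the Nash--Tognoli theorem \cite[Theorem 14.1.10]{BCR} and resolution of singularities \cite{Hir}, $X$ is a codimension zero submanifold of $\cX(\R)$ for a smooth projective real variety $\cX$. Give $B$ a Nash structure, and replace $f$ by a $C^1$-close Nash map. By the Artin--Mazur theorem \cite[Theorem 8.4.4]{BCR}, $B$ is then a component of the real locus of a smooth irreducible variety $\cB$, and $f$ is induced by a morphism $\cB\to\cX$. Let $\cY$ be the Zariski closure of its image, which has dimension $d-k$. Choose a sequence $\pi:\wt\cX\to\cX$ of blow-ups, with smooth centers over the singular locus of $\cY$, such that the strict transform $\wt\cY$ is smooth. The real points of the singular locus form a set of dimension less than $d-k$. After a small isotopy of $X$, then, $\Sigma$ misses this set, while $f$ still meets $\Sigma$ once and transversally, say at $b$.

Resolve the indeterminacy of the rational map from $\cB$ to $\wt\cY$. The preimage $B'$ of $B$ is a closed connected manifold, so it maps into one component $C$ of $\wt\cY(\R)$. The point $b$ is a regular value of $B'\to C$ with a single preimage. Hence this map has odd degree and is onto, and $\pi(C)=f(B)$. It follows that $\pi(C)$ lies in the interior of $X$ and that $C$ meets $\Sigma$ only at $b$, transversally.

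Choose a tubular neighborhood $D(\nu)$ of $C$ that lies over the interior of $X$ and meets $\Sigma$ in the fiber over $b$. By Proposition~\ref{lift} there is a map $\tilde h:T\to\wt\cX(\R)$ that equals $h$ on $h^{-1}(\Sigma)$ and sends $h^{-1}(\partial X)$ outside $D(\nu)$. Identify $\nu_b$ isometrically with $\R^k$, and choose a homomorphism $\gamma:C\times\R^k\to\nu$ of norm at most $1/2$ that is multiplication by $1/2$ at $b$. On $T'=\tilde h^{-1}(D(\nu))$ write $\tilde h=(c,v)$, and consider
$$\beta:\R^k\oplus\R\longrightarrow c^*\nu,\qquad\beta(x,t)=\gamma(x)-tv.$$
Lemma~\ref{lines}(1) gives a map $\ell:T'\to\RP^k$ such that $\beta$ has norm less than $\epsilon$ on $\ell$. Let $q:\RP^k\to D^k/\partial D^k$ send $[x:t]$ to $x/t$ if $|x|<|t|$, and to the base point otherwise. Where $|v|=1$, a unit vector $(x,t)\in\ell$ satisfies $|t|\leq|x|/2+\epsilon$, and for $\epsilon<1/4$ this forces $|t|\leq|x|$. Thus $q\circ\ell$ extends by the base point to all of $T$.

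Over $\Sigma\cap D(\nu)$ the map $\beta$ is surjective with kernel $[2v:1]$. So for small $\epsilon$ the restriction of our map to $h^{-1}(\Sigma)$ is close, and hence homotopic, to $\sigma\circ h$, where $\sigma:\Sigma\to D^k/\partial D^k$ is given by $2v$ on the disc $|v|<1/2$ and is constant elsewhere. Composing with a homotopy inverse of $\sigma$ gives $\phi$.
\end{proof}

\section{A cohomological criterion for nowhere zero sections}

The goal of this section is to prove that over a Pr\"ufer compactum, $e(E,s)$ is the only obstruction to extending $s$ without zeros. We begin with bundles that are pulled back from a manifold. By a {\it datum} $(X,E,s)$ we mean a compact manifold $X$, a bundle $E$ of positive rank on $X$, and a nowhere zero section $s$ over $\partial X$. The datum is {\it solvable} if for every map $h:T\to X$ from a Pr\"ufer compactum, $h^*s$ extends from $h^{-1}(\partial X)$ to a nowhere zero section of $h^*E$. By Proposition~\ref{lift}, a datum is solvable as soon as its pullback to some tower is solvable.

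\begin{lemma}\label{tower}
A datum $(X,E,s)$ is solvable if and only if there is a tower $\pi:\wt X\to X$ such that $\pi^*s$ extends to a nowhere zero section of $\pi^*E$.
\end{lemma}

\begin{proof}
One direction has just been noted. For the other, we may assume $X$ is connected. Attach an outer collar $\partial X\times[0,1]$ to obtain $X^+$, and extend $E$ and $s$ over the collar. Embed $X^+$ with codimension zero in $\cX(\R)$, where $\cX$ is a smooth irreducible projective real variety with function field $K$. Let $z:M(K)\to\cX(\R)$ send a place to its center. Solvability, applied to $z$ followed by the retraction $X^+\to X$, gives a nowhere zero section of $z^*E$ on $z^{-1}(X^+)$ that equals $s$ over the collar.

Embed $E$ in a trivial bundle of rank $N$, and approximate this section by a vector $a\in H(K)^N$. There is a sequence $\wt\cX\to\cX$ of blow-ups with smooth centers after which the entries of $a$ are morphisms to the projective line. Every real point of $\wt\cX$ is the center of a real place. Therefore $a$ is finite on $\wt\cX(\R)$, and its projection to $E$ is nowhere zero over $X^+$ and close to $s$ over the collar. By Sard's theorem, some level $\partial X\times\{\tau\}$ is transverse to all the centers. We obtain the required tower over $X\cup(\partial X\times[0,\tau])$, which is a copy of $X$.
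\end{proof}

The next two lemmas show that solvability survives a surgery. In both, $X$ is a compact connected $d$-manifold with a decomposition
$$X=X_0\cup(S^j\times D^{k+1}),\qquad j\geq0,\quad k\geq1,\quad j+k+1=d,$$
in which the second piece lies in the interior. We attach the handle $\Delta=D^{j+1}\times D^{k+1}$ along this piece. The space $X\cup\Delta$ contains the connected manifold
$$X'=X_0\cup(D^{j+1}\times S^k),$$
which has the same boundary as $X$ and contains the sphere $\Sigma=\{0\}\times S^k$. We are given a bundle $E$ of rank $n\geq2$ on $X\cup\Delta$, which we trivialize over $\Delta$, and a unit section $s$ over $\partial X$.

The inclusion of $X_0$ in $X'$ is homotopic to a map $\theta:X_0\to X'$ whose restriction to $S^j\times S^k$ is the projection to $\Sigma$. The homotopy can be chosen to fix $\partial X$ and to keep $S^j\times S^k$ inside $\Delta$. Hence $\theta^*E\cong E|_{X_0}$, compatibly with $s$ and with the trivialization. The same is true if the projection is followed by a self-map of $\Sigma$ homotopic to the identity.

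\begin{lemma}\label{case one}
Suppose that $[\Sigma]\neq0$ in $H_k(X',\partial X)$. If $(X',E,s)$ is solvable, then so is $(X,E,s)$.
\end{lemma}

\begin{proof}
Choose a tower over $X'$ and a unit section on it as in Lemma~\ref{tower}. After an isotopy, the images of the centers miss a given point $p\in\Sigma$. Let $a\in S^{n-1}$ be the value of the section at $p$. Proposition~\ref{lift}, with $O=\{p\}$, gives the following.
\begin{itemize}
\item[$(*)$] For every map $g$ from a Pr\"ufer compactum to $X'$, the bundle $g^*E$ has a unit section that equals $s$ on $g^{-1}(\partial X)$ and $a$ on $g^{-1}(p)$.
\end{itemize}

Identify $D^{k+1}$ with $D^k\times[0,1]$. Let $c:D^k\to\Sigma$ send the open disc of radius $1/2$ homeomorphically onto $\Sigma\smallsetminus\{p\}$ and everything else to $p$. For $i=0,1$, let $c_i:S^k\to\Sigma$ be $c$ on the face $D^k\times\{i\}$ and $p$ on the rest of $S^k$. We choose $c$ so that $c_0$ is homotopic to the identity, and we take $\theta$ to be given by $c_0$ on $S^j\times S^k$.

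Let $h:T\to X$ be a map from a Pr\"ufer compactum, and put
$$T_0=h^{-1}(X_0),\quad T_1=h^{-1}(S^j\times D^{k+1}),\quad S=T_0\cap T_1,\quad T_\partial=h^{-1}(\partial X).$$
Let $(y,t):T_1\to D^k\times[0,1]$ be the second coordinate of $h$. The map $g_0=\theta h:T_0\to X'$ equals $c_0(y,t)$ on $S$. Apply Proposition~\ref{sphere} to $g_0$, compose the result with $c_1$, and adjust by a homotopy. This gives a map $g_1:T_0\to\Sigma$ that equals $c_1(y,t)$ on $S$ and $p$ on $T_\partial$.

We join two copies of $T_0$ through $T_1$ by setting
$$Y=(T_0\times\{0,1\})\cup\{(x,t(x)):x\in T_1,\ |y(x)|\leq1/2\}\subseteq T\times[0,1].$$
A point of $T_1$ with $|y|\leq1/2$ lies in $T_0$ only when $t$ is $0$ or $1$. So the projection to $T$ is injective on the part of $Y$ below height $1$ and on the part above height $0$, and $Y$ is a Pr\"ufer compactum by Lemma~\ref{sheets}. The maps $g_0$, $g_1$ and $c(y)$ on the three pieces fit together to a map $Y\to X'$. Applying $(*)$ and restricting to the pieces, we obtain
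\begin{itemize}
\item a unit section $u_0$ of $h^*E$ over $T_0$ that equals $s$ on $T_\partial$;
\item a map $u_1:T_0\to S^{n-1}$ that equals $a$ on $T_\partial$;
\item a map $u_2:T_1\to S^{n-1}$, after extending by $a$ where $|y|\geq1/2$.
\end{itemize}
Write $S=S_0\cup S_1$, where $S_1$ is the set on which $t=1$, and $S_0$ is the set on which $t=0$ or $|y|=1$. By construction,
$$u_2=u_0\ \text{ and }\ u_1=a\ \text{ on }S_0,\qquad u_2=u_1\ \text{ and }\ u_0=a\ \text{ on }S_1.$$

It remains to merge $u_0$ and $u_1$ into one section. For a line $\ell$ in a Euclidean space, let $\rho_\ell$ be the isometry that is $1$ on $\ell$ and $-1$ on $\ell^\perp$. The map $\RP^{n-1}\to S^{n-1}$ given by $\ell\mapsto\rho_\ell a$ is the blow-up of the sphere at $-a$. By Proposition~\ref{lift}, there is a line subbundle $m$ of $T_0\times\R^n$ such that $\rho_ma$ is homotopic to $u_1$ by a homotopy that is stationary where $u_1=a$. At such points $m=\R a$.

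Define a line subbundle of $h^*E$ over $S\cup T_\partial$ by taking $\R u_0$ on $S_0\cup T_\partial$ and $m$ on $S_1$. It is isomorphic to the restriction of $m$, by $u_0\mapsto a$ on the first set and the identity on the second. By Lemma~\ref{lines}(2) it extends to a line subbundle $\ell$ of $h^*E$ over $T_0$. The unit section $\rho_\ell u_0$ equals $u_0$ on $S_0\cup T_\partial$ and $\rho_ma$ on $S_1$. Its restriction to $S$ is therefore homotopic to that of $u_2$. Since $u_2$ is defined on all of $T_1$, the section $\rho_\ell u_0$ extends without zeros to $T$.
\end{proof}

The vanishing of $e(E,s)$ is needed only in the other case.

\begin{lemma}\label{case two}
Suppose that $[\Sigma]=0$ in $H_k(X',\partial X)$ and that $e(E,s)=0$ in $H^n(X\cup\Delta,\partial X)$. Suppose also that every datum of dimension less than $d$ whose class $e$ vanishes is solvable. If $(X',E,s)$ is solvable, then so is $(X,E,s)$.
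\end{lemma}

\begin{proof}
If $j$ were $0$, then $X_0$ would be connected, and a segment $D^1\times\{p\}$ would close up to a loop in $X'$ meeting $\Sigma$ once. This is impossible because $[\Sigma]=0$. Hence $k+1<d$.

A map from a closed manifold to a finite complex is null-bordant if and only if all products of Stiefel--Whitney classes of the manifold with classes from the complex vanish on the fundamental class \cite[Theorem 17.2]{CF}. This applies to the inclusion of $\Sigma$ in the union of $X'$ with the cone on $\partial X$. After cutting off the cone, we get a compact connected manifold $W$ with $\partial W=\Sigma\sqcup\partial_1W$ and a map $f:W\to X'$ that extends the inclusion of $\Sigma$ and sends $\partial_1W$ into $\partial X$. Let
$$Y=X_0\cup(S^j\times W).$$
Fix $a\in S^{n-1}$. We make $Y$ into a datum by taking the bundle $E$ on $X_0$ and the {\it trivial} bundle on $S^j\times W$, with the section $s$ on $\partial X$ and $a$ on $S^j\times\partial_1W$. We claim that this datum is solvable.

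Choose a tower $\wt X'\to X'$ with a unit section $u$ extending $s$. After an isotopy, $\Sigma$ is transverse to the tower. The maps $\theta$ and $f$ define a map $Y\to X'$. We make it transverse to the tower by first perturbing $f$ relative to $\Sigma$ and then perturbing $\theta$ relative to $S^j\times S^k$. The induced tower has the form
$$\wt Y=\wt X_0\cup(S^j\times\wt W),\qquad\partial\wt W=\wt\Sigma\sqcup\partial_1\wt W.$$
Over $\wt X_0$, the pullback of $u$ is a nowhere zero section of $E$ extending $s$. On $S^j\times\wt\Sigma$ it is given by the map $G:\wt\Sigma\to S^{n-1}$ obtained by restricting $u$. To prove the claim it thus suffices to show that $(\wt W,\R^n,G\sqcup a)$ is solvable. Since $\dim\wt W=k+1<d$, we need only check that $e(\R^n,G\sqcup a)=0$.

Let $E_W$ be the pullback of $E$ to $\wt W$ along $f$. The section $u$ shows that $e(E_W,G\sqcup s)=0$. Since $H^{n-1}(\Delta)=0$, our hypothesis implies that $e(E,a\sqcup s)=0$ in $H^n(X\cup\Delta,\Delta\sqcup\partial X)$, and so $e(E_W,a\sqcup s)=0$ as well. Now for any bundle trivialized over $\wt\Sigma$, changing the boundary section there from $a$ to $G$ changes the class $e$ by the coboundary of $G^*\iota$, where $\iota$ generates $H^{n-1}(S^{n-1})$ \cite[\S36]{Steen}. The bundle $E_W$ shows that this coboundary is zero. Hence $e(\R^n,G\sqcup a)=e(\R^n,a\sqcup a)=0$, and the claim follows.

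The manifold $\partial_1W$ is bordant to a sphere, so it can be capped off to give a compact connected manifold $\widehat W\supseteq W$ with boundary $\Sigma$. Extending sections by the constant $a$, we see that the corresponding datum on $X_0\cup(S^j\times\widehat W)$ is solvable. Finally, let $h:T\to X$ be a map from a Pr\"ufer compactum. Apply Corollary~\ref{disc} to the second coordinate of $h$ on $h^{-1}(S^j\times D^{k+1})$. This gives a map $T\to X_0\cup(S^j\times\widehat W)$ that agrees with $h$ on $h^{-1}(X_0)$ and induces the same bundle and boundary section as $h$. The lemma follows.
\end{proof}

\begin{theorem}\label{manifold}
The following are equivalent for a datum $(X,E,s)$.
\begin{itemize}
\item[(1)] $e(E,s)=0$.
\item[(2)] The datum is solvable.
\item[(3)] On some tower over $X$, the section $s$ extends without zeros.
\end{itemize}
\end{theorem}

\begin{proof}
Statements (2) and (3) are equivalent by Lemma~\ref{tower}. A tower has odd degree on each component, so it is injective on $H^*(X,\partial X)$, and (3) implies (1). We prove that (1) implies (2) by induction on $d=\dim X$. We may assume that $X$ is connected. If $E$ has rank $n=1$, then (1) says that $s$ extends over $X$ itself, so let $n\geq2$.

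Extend $s$ to a smooth section transverse to zero. Its zero set $N$ is a closed manifold of dimension $d-n$. If $N$ is empty there is nothing to prove, and this starts the induction. The class $[N]\in H_{d-n}(X)$ is dual to $e(E,s)$ and so is zero. Since $TN\oplus E|_N\cong TX|_N$, the Stiefel--Whitney classes of $N$ are restricted from $X$. By \cite[Theorem 17.2]{CF}, there is therefore a compact manifold $W$ with boundary $N$ and a map $f:W\to X$ extending the inclusion. We discard the closed components of $W$.

Identify a tubular neighborhood of $N$ with $D(E|_N)$ in such a way that our section is, up to homotopy, the tautological one. Attach $D(f^*E)$ to $X$ along this neighborhood. Since $D(f^*E)$ deformation retracts to $W\cup D(E|_N)$, the identity of $X$ and $f$ extend to a map $X\cup D(f^*E)\to X$. We pull $E$ back along this map, and then the class $e(E,s)$ vanishes on the whole space. The subspace
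$$X''=\bigl(X\smallsetminus\operatorname{int}D(E|_N)\bigr)\cup S(f^*E)$$
is a $d$-manifold with boundary $\partial X$. On it $s$ extends without zeros, by the original section on the first piece and the tautological section on the sphere bundle. So $(X'',E,s)$ is solvable.

Because $W$ has no closed components, it is built from a collar of $N$ by attaching handles of index $i$ with $1\leq i\leq d-n+1$. Their preimages in $D(f^*E)$ are $(d+1)$-dimensional handles of the same indices. Thus $X''$ is obtained from $X$ by a sequence of surgeries with $j=i-1\geq0$ and $k=d-i\geq n-1\geq1$. Applying Lemma~\ref{case one} or Lemma~\ref{case two} to each, from the last to the first, we conclude that $(X,E,s)$ is solvable.
\end{proof}

\begin{theorem}\label{compactum}
Let $E$ be a bundle of positive rank on a Pr\"ufer compactum $T$, and let $s$ be a nowhere zero section over a closed subset $S$. Then $s$ extends to a nowhere zero section over $T$ if and only if $e(E,s)=0$.
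\end{theorem}

\begin{proof}
The condition is clearly necessary. Conversely, the pair $(T,S)$ is an inverse limit of finite polyhedral pairs. The bundle and the homotopy class of $s$ are pulled back from one of these pairs, and by the continuity of \v Cech cohomology we may assume that $e(E,s)$ already vanishes there. Taking regular neighborhoods in a Euclidean space, we replace this pair by a pair $(K,L)$ of compact manifolds of the same dimension, with $L$ in the interior of $K$. Let $h:(T,S)\to(K,L)$ be the resulting map.

Let $X$ be the double of $K$ with the interiors of both copies of $L$ removed. The folding map $(X,\partial X)\to(K,L)$ induces a datum on $X$ whose class vanishes, and which is solvable by Theorem~\ref{manifold}. Apply this to the restriction of $h$ to the preimage of $K\smallsetminus\operatorname{int}L\subseteq X$, and use the given section on $h^{-1}(L)$.
\end{proof}

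For trivial bundles this is Hopf's extension theorem with its dimension hypothesis removed.

\begin{corollary}
Let $S$ be a closed subset of $Z$. A map $g:S\to S^m$ extends to $Z$ if and only if the image of $g^*:H^m(S^m)\to H^m(S)$ lies in the image of $H^m(Z)$. In particular, the covering dimension of $Z$, finite or not, equals its cohomological dimension over $\mathbb F_2$.
\end{corollary}

\begin{proof}
The condition says that $e(\R^{m+1},g)=0$. It holds for all $S$ and $g$ if $H^{m+1}(Z,S)=0$ for all $S$, and then $\dim Z\leq m$. The reverse inequality between the two dimensions holds for every compact space.
\end{proof}

By contrast, $M(\R(x,y))$ has covering dimension $2$ and cohomological dimension $1$ over every nonzero $2$-divisible group \cite{BKKMP}.

\section{The classification of projective modules}

We return to the ring $A$. All modules in this section are finitely generated. A projective module $P$ is the image of an idempotent matrix over $A$, and evaluating this matrix at the places in $Z$ gives a bundle $E_P$. We write $w(P)=\sum w_i(P)$ for its total Stiefel--Whitney class, and $\mu(P)$ for the least number of generators of $P$. The class $w(P)$ is invertible in $H^*(Z)$, since $w(P)w(Q)=1$ whenever $P\oplus Q$ is free.

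The following cancellation property is known. We include its short proof.

\begin{lemma}\label{cancel}
If $P$ and $Q$ are projective modules over a Pr\"ufer domain $R$ and $P\oplus R\cong Q\oplus R$, then $P\cong Q$.
\end{lemma}

\begin{proof}
The module $Q$ is isomorphic to the kernel of a surjection $(f,a):P\oplus R\to R$. The ideal $I=f(P)$ is projective, so $P\cong\ker f\oplus I$. If $a=0$, then $I=R$ and $Q\cong\ker f\oplus R\cong P$. Otherwise $Q\cong f^{-1}(aR)$. Since $I+aR=R$, we have $I\cap aR=aI\cong I$, and so $Q\cong\ker f\oplus I\cong P$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ and $Q$ be projective $A$-modules of rank $n$.
\begin{itemize}
\item[(1)] For $0\leq r\leq n$, the module $P$ has a free summand of rank $r$ if and only if $w_i(P)=0$ for all $i>n-r$.
\item[(2)] $P\cong Q$ if and only if $w(P)=w(Q)$.
\item[(3)] $\mu(P)=n+h$, where $h$ is the highest degree in which $w(P)^{-1}$ has a nonzero component.
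\end{itemize}
\end{theorem}

\begin{proof}
(1) Necessity is clear. Suppose that $n\geq1$ and $w_n(P)=0$. By Theorem~\ref{compactum}, $E_P$ has a nowhere zero section. Since $A$ is dense in $C(Z)$, there is an element $x=(x_1,\ldots,x_N)$ of $P\subseteq A^N$ with no zero on $Z$. Then $\sum x_i^2$ is a unit in each $V_\lambda$ with $\lambda\in Z$, and hence in $A$. Thus $P\cong P'\oplus A$, and $w(P')=w(P)$. Statement (1) follows by induction on $r$.

(2) Suppose $w(P)=w(Q)$, and choose $Q'$ such that $Q\oplus Q'$ is free. Then $w(P\oplus Q')=1$, so $P\oplus Q'$ is free by (1). Adding $Q$ shows that $P$ and $Q$ are stably isomorphic, and Lemma~\ref{cancel} applies.

(3) If $P\oplus P'\cong A^m$, then $w(P')=w(P)^{-1}$, so $m-n\geq h$. On the other hand, (1) shows that $P'$ is the direct sum of a free module and a module $P''$ of rank $h$. Since $w(P\oplus P'')=1$, the module $P\oplus P''$ is free of rank $n+h$.
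\end{proof}

In terms of ideals, we obtain the replacements for the two theorems on Dedekind domains with which we began.

\begin{corollary}\label{ideals}
Let $I,I_1,\ldots,I_n,J_1,\ldots,J_n$ be nonzero finitely generated fractional ideals of $A$.
\begin{itemize}
\item[(1)] $I$ can be generated by $m$ elements if and only if $w_1(I)^m=0$.
\item[(2)] $I_1\oplus\cdots\oplus I_n\cong J_1\oplus\cdots\oplus J_n$ if and only if the classes $w_1(I_i)$ and the classes $w_1(J_i)$ have the same elementary symmetric functions.
\end{itemize}
\end{corollary}

\begin{proof}
We have $w(I)^{-1}=\sum_iw_1(I)^i$ and $w(\bigoplus I_i)=\prod(1+w_1(I_i))$.
\end{proof}

\begin{remark}
The corollary also determines the number of generators over an arbitrary ring $B$ between $H(F)$ and $F$, and so over every intersection of valuation rings of $F$ with formally real residue fields. A generating set for an ideal $I$ of $B$ generates a fractional ideal $J$ of $H(F)$ with $JB=I$. Hence a nonzero ideal $I$ has $m$ generators if and only if $w_1(J)^m=0$ for some finitely generated $J$ with $JB=I$.
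\end{remark}

\begin{remark}
Let $\mu(I)=s$. Since $I^2$ is principal, $I^{\oplus r}$ has $m$ generators exactly when $I^{\oplus m}$ has a free summand of rank $r$. By Theorem~\ref{main}, this happens if and only if $\binom mi$ is even whenever $m-r<i<s$. This is the Hopf--Stiefel condition. It is known from Pfister's work to be sufficient for composition formulas for sums of squares once denominators are allowed \cite[Chapters 12 and 14]{Shapiro}, which gives an algebraic route to this special case.
\end{remark}

The next corollary concerns the setting of (3) of the introduction. It computes the length of a sum of powers up to an arbitrarily small relative error.

\begin{corollary}
Let $f=a_1^{2r}+\cdots+a_N^{2r}$ be nonzero, where $a_i\in F$, and let $I=(a_1,\ldots,a_N)A$. The following are equivalent.
\begin{itemize}
\item[(1)] $w_1(I)^m=0$.
\item[(2)] There is a sum $g$ of $m$ $2r$th powers in $F$ such that $g/f$ is a unit of $A$.
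\item[(3)] For every $\epsilon>0$ there is such a sum with $|g/f-1|<\epsilon$ on $Z$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $g=\sum b_i^{2r}$ be nonzero, and let $J=(b_1,\ldots,b_m)A$. The residue field of $V_\lambda$ is formally real, so $gV_\lambda=J^{2r}V_\lambda$ and $fV_\lambda=I^{2r}V_\lambda$. An invertible ideal of $A$ is the intersection of its extensions to the $V_\lambda$. Hence $g/f$ is a unit if and only if $J=I$, and (1) and (2) are equivalent by Corollary~\ref{ideals}. When $g/f$ is a unit it is positive on $Z$, and we obtain (3) by multiplying the $b_i$ by an element of $A$ close to $(f/g)^{1/2r}$. Finally, (3) clearly implies (2).
\end{proof}

\section{The case where $F$ is a function field}

We now assume that $F$ is finitely generated over $\R$ and that $Z=M(F)$, so that $A=H(F)$. In this case the invariants of the last section can be computed on a compact manifold. Every real place of $F$ has residue field $\R$, and taking centers identifies $M(F)$ with the inverse limit of the spaces $\cX(\R)$, where $\cX$ runs over the smooth projective models of $F/\R$.

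\begin{lemma}\label{odd}
If $\cY\to\cX$ is a generically finite morphism of odd degree between smooth irreducible projective real varieties, then $H^*(\cX(\R))\to H^*(\cY(\R))$ is injective. In particular, $H^*(\cX(\R))\to H^*(M(F))$ is injective for each smooth projective model $\cX$ of $F$.
\end{lemma}

\begin{proof}
A general real point of $\cX$ has an odd number of real preimages. So each component of $\cX(\R)$ is covered with odd degree by a component of $\cY(\R)$, and Poincar\'e duality gives the first statement. The second follows by passing to the limit.
\end{proof}

\begin{theorem}\label{function field}
Let $t_0,\ldots,t_N$ be nonzero elements of $F$, and let $\cX$ be a smooth projective model on which $\phi=(t_0:\cdots:t_N)$ is defined at every real point. Let $\eta$ be the hyperplane class in $H^1(\RP^N)$. Then $(t_0,\ldots,t_N)H(F)$ can be generated by $m$ elements if and only if $\phi^*\eta^m=0$ in $H^m(\cX(\R))$; that is, if and only if the preimage in $\cX(\R)$ of a general linear subspace of codimension $m$ bounds modulo $2$.
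\end{theorem}

\begin{proof}
Let $I=(t_0,\ldots,t_N)H(F)$. The surjection $H(F)^{N+1}\to I$ defines a map $M(F)\to\RP^N$ that classifies $E_I$. This map sends a place to the value of $\phi$ at its center. Hence $w_1(I)$ is the image of $\phi^*\eta$, and the theorem follows from Corollary~\ref{ideals} and Lemma~\ref{odd}.
\end{proof}

Since $\cX(\R)$ has no cohomology above its dimension, we recover for these rings the bound in (1) of the introduction. Taking $\cX$ to be projective $d$-space shows that the ideal $(1,x_1,\ldots,x_d)$ of $H(\R(x_1,\ldots,x_d))$ needs $d+1$ generators, as in (2). The theory also has consequences whose statements involve no topology, such as the following analogue of Springer's theorem on quadratic forms.

\begin{corollary}
Let $L$ be an extension of $F$ of odd degree, and let $P$ and $Q$ be finitely generated projective $H(F)$-modules. Then $P$ and $P\otimes H(L)$ need the same number of generators and have free summands of the same ranks. If $P\otimes H(L)\cong Q\otimes H(L)$, then $P\cong Q$.
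\end{corollary}

\begin{proof}
By Lemma~\ref{odd}, the map $H^*(M(F))\to H^*(M(L))$ is injective. Apply Theorem~\ref{main} over both fields.
\end{proof}

We close with an example showing that although the criterion in Theorem~\ref{function field} is read off from one model, the generators it promises need not exist on that model.

\begin{example}\label{lens}
Let $r\geq2$, let $X$ be the lens space $S^{2r-1}/\{\pm1,\pm i\}$, and let $E$ be the line bundle of the double cover $\RP^{2r-1}\to X$. Then $w_1(E)\neq0$ and $w_1(E)^2=0$. By a theorem of Stolz \cite{Stolz}, $E$ cannot be generated by fewer than $r+1$ continuous sections. By \cite{BT}, $X$ is the real locus of a smooth projective variety on which $E$ is algebraic. Let $F$ be its function field. We obtain an invertible ideal of the ring of regular functions on $X$ that needs at least $r+1$ generators, and that still needs at least this many over $C(X)$. By Theorem~\ref{function field}, its extension to $H(F)$ is generated by two elements.
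\end{example}

\end{document}
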